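\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Pol}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On closable Toeplitz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yafaev proved that a semibounded Toeplitz form in $\ell^2(\Z_+)$ is closable precisely when its measure is absolutely continuous. We describe all closable Hermitian Toeplitz forms, semibounded or not, and replace $\Z_+$ by a generating semigroup $\Lambda$ of a countable abelian group. The criterion remains true if and only if finitely many translates of $\Lambda\cup(-\Lambda)$ cover the group. For arbitrary index sets this condition is equivalent to a weaker conclusion, which cannot in general be improved. For the quarter-plane, where singular measures may be closable, we give a different necessary and sufficient condition.
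\end{abstract}

\maketitle

\section{INTRODUCTION. MAIN RESULTS}

{\bf 1.1.}
Let $\Gamma$ be a countable abelian group, for instance $\Z^d$, and let $\Lambda\subset\Gamma$ be non-empty. A family of numbers $t_n=\overline{t_{-n}}$, $n\in\Gamma$, determines the Hermitian Toeplitz form
\begin{equation}\label{eq:form}
t[g,h]=\sum_{n,m\in\Lambda}t_{n-m}\,g_m\overline{h_n},\qquad t[g]:=t[g,g],
\end{equation}
on the set $\D\subset\ell^2(\Lambda)$ of finitely supported sequences. We call a Hermitian form \emph{closable} if, for all $g^{(k)},g\in\D$,
\begin{equation}\label{eq:clos}
\|g^{(k)}-g\|\to0\ \text{ and }\ t[g^{(k)}-g^{(l)}]\to0\quad\text{imply}\quad t[g^{(k)}]\to t[g]
\end{equation}
as $k,l\to\infty$. This says that the extension of $t$ by continuity agrees with $t$ on $\D$. For semibounded forms it suffices to take $g=0$, and one gets the usual definition \cite[Chapter VI]{Kato}.

Let $G$ be the compact dual group of $\Gamma$ and $\m$ its normalized Haar measure. We write $z^n$ for the value of the character $n\in\Gamma$ at $z\in G$. Unless stated otherwise, measures are finite and non-negative. A measure $M$ on $G$ generates a non-negative form:
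\begin{equation}\label{eq:M}
t_n=\int_G z^{-n}\,dM(z),\qquad t[g]=\int_G\Big|\sum_{n\in\Lambda}g_nz^n\Big|^2dM(z).
\end{equation}
We say that $M$ is \emph{closable on $\Lambda$} if this form is closable.

For $\Lambda=\Z_+=\{0,1,\dots\}$, every semibounded form reduces to \eqref{eq:M} after a change of sign and the addition of a multiple of $\|g\|^2$. The following result is the starting point of this paper.

\begin{theorem}[Yafaev \cite{Ya1}]\label{Y}
A measure on the unit circle $\T$ is closable on $\Z_+$ if and only if it is absolutely continuous.
\end{theorem}

Its Wiener--Hopf counterpart is in \cite{Ya2}; see also the survey \cite{Ya3}. Jury and Martin \cite{JM} obtained a version for non-commutative measures. Bal, Martin and Naderi \cite{BMN} replaced $\m$ by an arbitrary measure on $\T$. All these closability criteria concern semibounded forms. We do not know of earlier ones for non-semibounded Toeplitz forms, or for scalar forms on subsets of $\Z^d$, $d\ge2$.

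\medskip
{\bf 1.2.}
We remove the assumption of semiboundedness and find all semigroups which can play the role of $\Z_+$. Call $\Lambda$ \emph{wide} if $\Gamma$ is covered by finitely many translates of $\Lambda\cup(-\Lambda)$. The condition $\Lambda-\Lambda=\Gamma$ below is only a normalization, since \eqref{eq:form} involves no $t_n$ outside the group $\Lambda-\Lambda$.

\begin{theorem}\label{main}
Let $\Lambda+\Lambda\subset\Lambda$ and $\Lambda-\Lambda=\Gamma$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is wide, then the form \eqref{eq:form} is closable if and only if
\[
t_n=\int_G z^{-n}w(z)\,d\m(z),\qquad n\in\Gamma,
\]
where the real function $w\in L^1(G)$ is bounded below, or is bounded above, or belongs to $L^2(G)$. In particular, a measure is closable on $\Lambda$ if and only if it is absolutely continuous.
\item[(ii)] If $\Lambda$ is not wide, then there is a non-negative closable form whose entries $t_n$ do not tend to zero at infinity.
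\end{enumerate}
\end{theorem}

Part (i) goes beyond Theorem~\ref{Y} already for $\Lambda=\Z_+$: closability alone forces the existence of an integrable symbol. It also applies to all lattice half-spaces $\{n\in\Z^d:n\cdot\xi\ge0\}$, rational or not.

\medskip
{\bf 1.3.}
It is natural to ask whether absolute continuity is the criterion for every wide set, semigroup or not. This is true up to convolution powers, but false as stated.

\begin{theorem}\label{sets}
Let $\Lambda\subset\Gamma$ be an arbitrary non-empty set.
\begin{enumerate}
\item[(i)] If $\Gamma$ is covered by $r$ sets of the form $\alpha\pm\Lambda$, then the convolution power $M^{*r}$ is absolutely continuous for every $M$ closable on $\Lambda$. If $\Lambda$ is not wide, then some measure closable on $\Lambda$ has no absolutely continuous convolution power.
\item[(ii)] There are a set $E\subset\{1,2,\dots\}$ of density zero and a singular probability measure on $\T$ which is closable on $\Lambda=(\Z_+\setminus E)\cup(-E)$.
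\end{enumerate}
\end{theorem}

In (ii) we have $\Lambda\cup(-\Lambda)=\Z$. Thus for $r=2$ the exponent in (i) cannot be lowered, and Theorem~\ref{Y} is destroyed by reflecting a set of indices of density zero. The proof of (ii) builds on a recent construction of Ohrysko \cite{Oh}.

\medskip
{\bf 1.4.}
The basic semigroups that are not wide are the orthants $\Z_+^d$, $d\ge2$. For the quarter-plane, Theorem~\ref{Y} is replaced by the following criterion.

\begin{theorem}\label{quarter}
A measure $M$ on $\T^2$ is closable on $\Z_+^2$ if and only if both its marginals are absolutely continuous and there is a function $u\in L^2(M)$, non-zero $M$-almost everywhere, such that
\begin{equation}\label{eq:u}
\sum_{n\in\Z_+^2}\Big|\int_{\T^2}u(z)z^{-n}\,dM(z)\Big|^2<\infty .
\end{equation}
\end{theorem}

In every dimension we can say exactly what the null sets of $M$ reveal about closability. A probability measure $\rho$ on $\T^d$ is \emph{representing} if $\int z^n\,d\rho=0$ for all $n\in\Z_+^d\setminus\{0\}$.

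\begin{theorem}\label{orthant}
Let $M$ be a measure on $\T^d$, $d\ge1$.
\begin{enumerate}
\item[(i)] Some measure $M'\ge M$ is closable on $\Z_+^d$ if and only if $M$ is absolutely continuous with respect to a representing measure.
\item[(ii)] All measures having the same null sets as $M$ are closable on $\Z_+^d$ if and only if $M$ is absolutely continuous.
\end{enumerate}
\end{theorem}

For $d=1$ the only representing measure is $\m$, and the two conditions merge. The proofs occupy Sections 2--4. Examples and remaining questions are collected in Section 5.

\section{PROOF OF THEOREM \ref{main}}

{\bf 2.1.}
We begin with a fact about arbitrary Hermitian forms on a complex pre-Hilbert space $\D$. Expanding $t[g^{(k)}+f]$ and $t[g^{(k)}+if]$, we see that \eqref{eq:clos} is equivalent to the following requirement: if $\|g^{(k)}\|\to0$ and $t[g^{(k)}-g^{(l)}]\to0$, then
\begin{equation}\label{eq:clos2}
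t[g^{(k)}]\to0\quad\text{and}\quad t[g^{(k)},f]\to0\ \text{ for all } f\in\D.
\end{equation}
Closability is preserved under restriction to a subspace, a change of sign, and the addition of a multiple of $\|g\|^2$.

\begin{lemma}\label{codim}
A closable form which is bounded below on a subspace $\D_1$ of finite codimension is bounded below on $\D$.
\end{lemma}

\begin{proof}
By induction we may assume that $\D=\D_1\dotplus\C v$. We may also assume that $t[x]\ge\|x\|^2$ on $\D_1$. Then $|t[x,v]|\le Ct[x]^{1/2}$ on $\D_1$. Indeed, otherwise there would be $x_k\in\D_1$ with $t[x_k]\to0$ and $t[x_k,v]=1$, contrary to \eqref{eq:clos2}.

Suppose that there are $g_k\in\D$ with $t[g_k]<-k\|g_k\|^2$. They do not lie in $\D_1$, so after scaling $g_k=x_k+v$ with $x_k\in\D_1$. The inequalities
\[
-k\|g_k\|^2>t[g_k]\ge t[x_k]-2Ct[x_k]^{1/2}+t[v]
\]
show that $t[x_k]$ is bounded and $\|g_k\|\to0$. Apply Mazur's lemma in the completion of $\D_1$ for the norm $t[\,\cdot\,]^{1/2}$. It gives convex combinations $g_k'$ of $g_k,g_{k+1},\dots$ such that $t[g_k'-g_l']\to0$. Since $\|g_k'\|\to0$, closability yields $t[g_1-g_k']\to t[g_1]<0$. This is impossible because $g_1-g'_k\in\D_1$.
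\end{proof}

\begin{proposition}\label{dich}
A Hermitian form which is bounded neither below nor above is closable if and only if the functional $t[\,\cdot\,,f]$ is bounded for every $f\in\D$.
\end{proposition}

\begin{proof}
Suppose that these functionals are bounded. Let $\|g_k\|\to0$, and let $|t[g_k-g_l]|\le\varepsilon$ for $k,l\ge k_0$. Since $t[g_l,g_k]\to0$ as $l\to\infty$, we have
\[
\limsup_{l\to\infty}|t[g_k]+t[g_l]|\le\varepsilon,\qquad k\ge k_0.
\]
Hence $|t[g_k]-t[g_{k'}]|\le2\varepsilon$ for $k,k'\ge k_0$, and so $2|t[g_k]|\le3\varepsilon$ for $k\ge k_0$. This proves the first relation in \eqref{eq:clos2}, and the second is obvious.

Conversely, let $t$ be closable, and suppose that $t[\,\cdot\,,f]$ is unbounded for some $f$. Lemma~\ref{codim}, applied to $\pm t$, gives the following property.

(a) Every subspace of finite codimension contains vectors $v$ of arbitrarily small norm with any prescribed real value of $t[v]$.

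Let $\D'$ be the algebraic dual of $\D$. Choose a linear map $\Theta\colon\D'\to\C$ which vanishes on all bounded functionals and satisfies $\Theta(t[\,\cdot\,,f])=1$. We need a second property.

(b) For $\varphi_1,\dots,\varphi_n\in\D'$ and $\varepsilon>0$, there is $x\in\D$ with $\|x\|<\varepsilon$ and $\varphi_i(x)=\Theta(\varphi_i)$ for all $i$.

To check (b), we may change the basis of the span and assume that $\varphi_1,\dots,\varphi_r$ are bounded, while $\varphi_{r+1},\dots,\varphi_n$ are linearly independent modulo bounded functionals. By the Hahn--Banach theorem, no non-trivial combination of the latter is bounded on the common kernel of the former. So they map the $\varepsilon$-ball of this kernel onto a convex balanced subset of $\C^{n-r}$ on which no non-zero linear functional is bounded. Such a set is all of $\C^{n-r}$, and (b) follows.

The functional $\lambda(v)=\overline{\Theta(t[\,\cdot\,,v])}$ is linear. Put $c=\Theta(\lambda)$. We construct by induction vectors $g_l$ such that
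\[
\|g_l\|<1/l,\quad t[g_l,f]=1,\quad\lambda(g_l)=c,\quad t[g_l,g_k]=\bar c\ \ (k<l),\quad t[g_l]=\Re c .
\]
For $k<l$ we have $\Theta(t[\,\cdot\,,g_k])=\overline{\lambda(g_k)}=\bar c$. So (b) provides a vector $x$ satisfying all these conditions except the last. By (a), there is an arbitrarily small $v$, annihilated by $t[\,\cdot\,,f]$, $\lambda$, $t[\,\cdot\,,g_k]$ for $k<l$, and $t[\,\cdot\,,x]$, such that $t[v]=\Re c-t[x]$. We put $g_l=x+v$.

Now $\|g_l\|\to0$ and $t[g_k-g_l]=0$ for all $k,l$, whereas $t[g_l,f]=1$. This contradicts \eqref{eq:clos2}.
\end{proof}

{\bf 2.2.}
We turn to the forms \eqref{eq:M}, for the moment on an arbitrary set $\Lambda$. Denote by $\Pol(\Lambda)$ the trigonometric polynomials with spectrum in $\Lambda$, and by $\|\cdot\|_M$ the norm of $L^2(M)$. Let $\N$ be the closed subspace of those $f\in L^2(M)$ for which there are $p_k\in\Pol(\Lambda)$ with
\begin{equation}\label{eq:N}
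\|p_k\|_{\m}\to0,\qquad\|p_k-f\|_M\to0 .
\end{equation}
By definition, $M$ is closable on $\Lambda$ if and only if $\N=\{0\}$. Absolutely continuous measures are always closable, because a subsequence of $p_k$ tends to zero $\m$-almost everywhere. A measure closable on $\Lambda$ is closable on every subset of $\alpha+\Lambda$ or $\alpha-\Lambda$: multiply by a character and, if necessary, conjugate.

As in \cite[Subsection 2.2]{Ya1}, consider the operator $A\colon g\mapsto\sum g_nz^n$ from $\ell^2(\Lambda)$ to $L^2(M)$, with domain $\D$. Its adjoint is
\[
(A^*u)_n=\int_Gu(z)z^{-n}\,dM(z),\qquad n\in\Lambda,
\]
defined on the set $\D_*$ of all $u\in L^2(M)$ for which this sequence lies in $\ell^2(\Lambda)$. The pair $(0,f)$ is in the closure of the graph of $A$ exactly when $f\perp\D_*$. Hence $\N=\D_*^\perp$. Since $|(p,u)_{L^2(M)}|\le\|p\|_\m\|A^*u\|$ for $p\in\Pol(\Lambda)$ and $u\in\D_*$, we obtain the next statement.

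\begin{lemma}\label{dual}
The measure $M$ is closable on $\Lambda$ if and only if $\D_*$ is dense in $L^2(M)$. In this case every uniformly bounded sequence $p_k\in\Pol(\Lambda)$ with $\|p_k\|_\m\to0$ tends to zero weakly in $L^2(M)$.
\end{lemma}

{\bf 2.3.}
The F.~and M.~Riesz theorem, on which \cite{Ya1} relies, fails for general groups. We use instead peak functions, which are familiar from the theory of Helson and Lowdenslager \cite{HL}.

\begin{lemma}\label{half}
Let $P$ be a semigroup with $P\cup(-P)=\Gamma$. Then every measure closable on $P$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $K\subset G$ be compact and $\m(K)=0$. For $k\ge1$, choose a trigonometric polynomial $u=\sum u_nz^n\ge0$ with $u\ge k$ on $K$ and $u_0\le1/k$. Let $P_0=P\cap(-P)$, which is a subgroup, and put
\[
F_0=\sum_{n\in P_0}u_nz^n,\qquad F=F_0+2\sum_{n\in P\setminus P_0}u_nz^n .
\]
Then $F_0$ is real and $\Re F=u$. Since $(P\setminus P_0)+P\subset P\setminus P_0$, the functions $F^j$ and $F_0^j$ have equal integrals for all $j$. By Jensen's inequality,
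\[
\int e^{-F}d\m=\int e^{-F_0}d\m\ge e^{-1/k}.
\]
As $|e^{-F}|\le1$, we get $\|1-e^{-F}\|_\m^2\le2/k$. Moreover, $|e^{-F}|\le e^{-k}$ on $K$.

Truncating the exponential series in $1-e^{-F}$, we obtain uniformly bounded $p_k\in\Pol(P)$ such that $\|p_k\|_\m\to0$ and $p_k\to1$ uniformly on $K$. If $M$ is closable on $P$, Lemma~\ref{dual} gives $M(K)=\lim\int_Kp_k\,dM=0$.
\end{proof}

{\bf 2.4.}
Now let $\Lambda$ be a semigroup with $\Lambda-\Lambda=\Gamma$. For every finite $F\subset\Gamma$ there is $a\in\Lambda$ with $a+F\subset\Lambda$. Indeed, write the elements of $F$ as $\lambda_i-\mu_i$ with $\lambda_i,\mu_i\in\Lambda$, and take $a=\mu_1+\sum_i\mu_i$. In particular, a non-negative form \eqref{eq:form} has a positive definite family of entries. By Bochner's theorem it is given by \eqref{eq:M}, with a unique $M$.

\begin{lemma}\label{semi}
If this semigroup $\Lambda$ is wide, then there are $a\in\Lambda$ and a semigroup $P$ such that
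\[
(\Lambda-a)\cup(a-\Lambda)=\Gamma,\qquad P\cup(-P)=\Gamma,\qquad 3a+P\subset\Lambda .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=F+(\Lambda\cup(-\Lambda))$ with $F$ finite, and choose $a\in\Lambda$ with $a\pm F\subset\Lambda$. Then every $x\in\Gamma$ satisfies
\begin{equation}\label{eq:alt}
x+a\in\Lambda\quad\text{or}\quad a-x\in\Lambda ,
\end{equation}
which is the first assertion. If $-a\in\Lambda$, then \eqref{eq:alt} allows us to take $P=\Lambda$.

Otherwise, by Zorn's lemma, there is a maximal semigroup $P\supset\Lambda\cup\{0\}$ not containing $-a$. Suppose that $x\notin P$ and $-x\notin P$. By maximality, $-a=p+kx=p'-lx$ with $p,p'\in P$ and $k,l\ge1$. Then $-a=lp+kp'+(k+l-1)a\in P$, a contradiction. So $P\cup(-P)=\Gamma$.

Finally, let $y\in P$ and apply \eqref{eq:alt} to $x=y+2a$. The second alternative would give $-a=(-a-y)+y\in P$. Hence $y+3a\in\Lambda$.
\end{proof}

We can now prove part (i) of Theorem~\ref{main}. A measure closable on $\Lambda$ is closable on $3a+P$, and hence on $P$. By Lemma~\ref{half} it is absolutely continuous. The converse was noted in Subsection 2.2. Changing the sign and adding a multiple of $\|g\|^2$, we conclude that the semibounded closable forms are exactly those with a semibounded symbol $w\in L^1(G)$.

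Suppose that $t$ is not semibounded. By Proposition~\ref{dich}, it is closable if and only if
\[
\sum_{m\in\Lambda}|t_{n-m}|^2<\infty\quad\text{for all }n\in\Lambda.
\]
This holds if $\{t_n\}\in\ell^2(\Gamma)$. Conversely, for $n=a$ it says that $\{t_n\}$ is square summable on $a-\Lambda$, and by symmetry on $\Lambda-a$. These two sets cover $\Gamma$. Thus the condition means that $t$ has a symbol $w\in L^2(G)$, and (i) is proved.

\medskip
{\bf 2.5.}
Part (ii) follows from a Riesz product construction which does not use the semigroup property.

\begin{lemma}\label{riesz}
If a non-empty set $\Lambda$ is not wide, then there is a probability measure, closable on $\Lambda$, whose Fourier coefficients do not tend to zero at infinity.
\end{lemma}

\begin{proof}
Let $K_1\subset K_2\subset\dots$ be finite symmetric sets which exhaust $\Gamma$, with $K_1\cap\Lambda\ne\emptyset$. Put $R_0=1$. Suppose that $R_{j-1}\ge0$ has been constructed and has finite symmetric spectrum $S_{j-1}$. Since $\Lambda$ is not wide, there is $\gamma_j\in\Gamma$ such that
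\begin{equation}\label{eq:gap}
(\pm\gamma_j+S_{j-1}+K_j)\cap\Lambda=\emptyset .
\end{equation}
We put $R_j=R_{j-1}(1+\Re z^{\gamma_j})$.

As $K_j$ meets $\Lambda$, condition \eqref{eq:gap} implies that $\gamma_j\notin S_{j-1}$. Hence $\int R_j\,d\m=1$. The Fourier coefficients of $R_j$ are non-negative and non-decreasing in $j$. So the measures $R_j\,d\m$ converge weak-$*$ to a probability measure $M$ with spectrum $\bigcup S_j$. The $\gamma_j$ are distinct, and $t_{\gamma_j}\ge1/2$.

By \eqref{eq:gap}, every translate of $\bigcup S_j$ meets $\Lambda$ in a finite set. Therefore all characters belong to $\D_*$, and $M$ is closable by Lemma~\ref{dual}.
\end{proof}

\section{PROOF OF THEOREM \ref{sets}}

{\bf 3.1.}
The second assertion of (i) follows from Lemma~\ref{riesz} and the Riemann--Lebesgue lemma. For the first we use a convolution argument of the kind introduced by Glicksberg \cite{Gl}.

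Let $\Gamma=\Lambda_1\cup\dots\cup\Lambda_r$ with $\Lambda_i=\alpha_i\pm\Lambda$. The measure $M$ is closable on each $\Lambda_i$. By Lemma~\ref{dual}, there are functions $u_i$, arbitrarily close to $1$ in $L^2(M)$, such that the Fourier coefficients of $u_iM$ are square summable on $\Lambda_i$. The complex measure $(u_1M)*\dots*(u_rM)$ then has square summable coefficients on all of $\Gamma$, so it is absolutely continuous. Since $M^{*r}$ is a limit of such measures in total variation, it is absolutely continuous too.

\medskip
{\bf 3.2.}
Ohrysko \cite[Section 3]{Oh} constructed a singular complex measure whose spectrum contains no pair $\pm n$, $n\ne0$. We borrow his Rudin--Shapiro factors, shifted to high frequencies, and his second moment proof of singularity. What we have to add is a \emph{positive} measure $M$ which such complex measures approximate in the sense of $L^2(M)$.

Let $L_j=2^j$ and $N_j=jL_j$. The Rudin--Shapiro signs $\epsilon_{j,k}=\pm1$ satisfy $|\sum_{k=1}^{L_j}\epsilon_{j,k}z^k|\le\sqrt{2L_j}$ on $\T$. With $z=e^{i\theta}$, put
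\[
g_j=\frac1{4\sqrt{L_j}}\sum_{k=1}^{L_j}\epsilon_{j,k}\cos(N_j+k)\theta,\qquad
s_j=\frac1{4\sqrt{L_j}}\sum_{k=1}^{L_j}\sin(N_j+k)\theta,
\]
and $h_j=1+g_j+is_j$. Then $|g_j|\le1/2$, $\int g_j^2\,d\m=1/32$ and $\int h_j\,d\m=1$. The non-zero frequencies of $h_j$ are the numbers $\epsilon_{j,k}(N_j+k)$.

The $L^1$ bound for the Dirichlet kernel gives $\int|s_j|\,d\m=O(j2^{-j/2})$. So there are trigonometric polynomials $W_j\ge|s_j|$ whose integrals $\delta_j$ satisfy $\sum\delta_j<\infty$. Put $f_j=(1+g_j+W_j)/(1+\delta_j)$. Then
\begin{equation}\label{eq:dom}
f_j>0,\qquad\int f_j\,d\m=1,\qquad|h_j|\le(1+\delta_j)f_j .
\end{equation}

Let $D_j\ge N_j+L_j$ be a bound for the degree of $f_j$. Choose integers $n_1=1$ and $n_j\ge10\sum_{i<j}D_in_i$. For trigonometric polynomials $\psi_j$ of degree at most $2D_j$, we then have
\begin{equation}\label{eq:fact}
\int\prod_{j\le K}\psi_j(z^{n_j})\,d\m=\prod_{j\le K}\int\psi_j\,d\m .
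\end{equation}
The positive functions $P_K=\prod_{j\le K}f_j(z^{n_j})$ have integral $1$, and each of their Fourier coefficients is eventually constant in $K$. So $P_K\,d\m$ converge weak-$*$ to a probability measure $M$.

This measure is singular. Indeed, by \eqref{eq:fact} the bounded functions $g_j(z^{n_j})$ are uncorrelated with respect to both $\m$ and $M$. Their means are $0$ and $\int g_jf_j\,d\m$, respectively, and the latter tends to $1/32$. Hence the averages $K^{-1}\sum_{j\le K}g_j(z^{n_j})$ tend to $0$ in $L^2(\m)$ and to $1/32$ in $L^2(M)$. A subsequence converges almost everywhere for both measures, so $M\perp\m$.

\medskip
{\bf 3.3.}
The sets
\[
I_{j,k}=\{n\in\Z:|n-(N_j+k)n_j|\le n_j/5\},\qquad1\le k\le L_j,
\]
consist of positive integers. They are pairwise disjoint, because the sets $I_{i,k}$ with $i<j$ lie in $[1,n_j/5]$. Let $E$ be the union of those $I_{j,k}$ for which $\epsilon_{j,k}=-1$. If $N_jn_j\le x<N_{j+1}n_{j+1}$, then $E\cap[1,x]$ has at most $2L_jn_j\le2x/j$ elements. So $E$ has density zero. For $\Lambda=(\Z_+\setminus E)\cup(-E)$, the definition of $E$ gives
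\begin{equation}\label{eq:miss}
(-\epsilon_{j,k}I_{j,k})\cap\Lambda=\emptyset\quad\text{for all }j,k .
\end{equation}

It remains to check that $M$ is closable on $\Lambda$. Fix $\alpha\in\Z$, and let $J$ be so large that $|\alpha|\le n_J/10$. For $K\ge J$ put
\[
Q_K=P_J\prod_{J<j\le K}h_j(z^{n_j}).
\]
For $j>J$, every frequency of $Q_j-Q_{j-1}=Q_{j-1}(h_j(z^{n_j})-1)$ is within $n_j/10$ of one of the points $\epsilon_{j,k}(N_j+k)n_j$. By \eqref{eq:miss}, none of them has the form $\alpha-n$ with $n\in\Lambda$. Therefore
\begin{equation}\label{eq:Q}
\int pz^{-\alpha}Q_K\,d\m=\int pz^{-\alpha}P_J\,d\m,\qquad p\in\Pol(\Lambda).
\end{equation}
Both $P_K$ and $Q_K$ have integral $1$, so \eqref{eq:dom} yields
\[
\int\frac{|Q_K-P_K|^2}{P_K}\,d\m=\int\frac{|Q_K|^2}{P_K}\,d\m-1\le\prod_{j>J}(1+\delta_j)^2-1=:\eta_J^2 .
\]
By \eqref{eq:Q} and the Schwarz inequality,
\[
\Big|\int pz^{-\alpha}P_K\,d\m\Big|\le\|P_J\|_\m\|p\|_\m+\eta_J\Big(\int|p|^2P_K\,d\m\Big)^{1/2}.
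\]
Letting $K\to\infty$, we obtain
\[
\Big|\int pz^{-\alpha}\,dM\Big|\le\|P_J\|_\m\|p\|_\m+\eta_J\|p\|_M,\qquad p\in\Pol(\Lambda).
\]
Applied to a sequence \eqref{eq:N}, this gives $|\int fz^{-\alpha}dM|\le\eta_J\|f\|_M$ for $f\in\N$. Since $\eta_J\to0$ and $\alpha$ is arbitrary, $f=0$. This completes the proof of Theorem~\ref{sets}.

\section{PROOFS OF THEOREMS \ref{quarter} AND \ref{orthant}}

{\bf 4.1.}
Let $M$ be closable on $\Z_+^2$. Restricting the form to polynomials in one variable and using Theorem~\ref{Y}, we see that both marginals are absolutely continuous.

By Lemma~\ref{dual}, there are $u_0,u_1,\ldots\in\D_*$ with dense linear span in $L^2(M)$. We normalize them so that $\|u_j\|_M+\|A^*u_j\|\le2^{-j}$. For $M$-almost every $z$, the series $\sum u_j(z)\zeta^j$ defines an analytic function of $\zeta$ in the unit disc which is not identically zero. By Fubini's theorem, for some $\zeta$ the function $u=\sum\zeta^ju_j$ is non-zero $M$-almost everywhere. Since $A^*$ is closed, $u\in\D_*$, which is \eqref{eq:u}.

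Conversely, suppose that the conditions of Theorem~\ref{quarter} hold. The space $\N$ is obviously invariant under multiplication by $z_1$ and $z_2$. We claim that it is invariant under multiplication by $\bar z_1$ as well.

Let $w\,d\m$ be the marginal of $M$ in the variable $z_2$. For $s>1$, let $\varphi_s(z_2)$ be the outer function with $|\varphi_s|^2=\min\{1,s/w\}$ and $\varphi_s(0)>0$. It is defined $M$-almost everywhere. Take $f\in\N$ and a sequence \eqref{eq:N}, and write
\[
p_k=r_k(z_2)+z_1q_k(z_1,z_2).
\]
Both $r_k$ and $q_k$ tend to zero in $L^2(\m)$, and $\|\varphi_sr_k\|_M^2\le s\|r_k\|^2_\m\to0$. Hence $\varphi_sq_k\to\bar z_1\varphi_sf$ in $L^2(M)$.

The Fej\'er means of $\varphi_s$ are analytic polynomials, bounded by $1$, which converge to $\varphi_s$ $M$-almost everywhere. Replacing $\varphi_s$ in the product $\varphi_sq_k$ by a Fej\'er mean of sufficiently high order, depending on $k$, we find that $\bar z_1\varphi_sf\in\N$.

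As $s\to\infty$, we have $\varphi_s(0)\to1$ because $\log^+w\in L^1(\T)$. So $\|\varphi_s-1\|_\m^2\le2-2\varphi_s(0)\to0$, and $\varphi_sf\to f$ in $L^2(M)$. Thus $\bar z_1f\in\N$. In the same way $\bar z_2f\in\N$.

Since $u\in\D_*$ is orthogonal to $\N$, it follows that $\int z^nf\bar u\,dM=0$ for all $n\in\Z^2$. Hence $f\bar u=0$, and so $f=0$. This proves Theorem~\ref{quarter}.

\medskip
{\bf 4.2.}
For the ``only if'' part of Theorem~\ref{orthant}(i) we need two classical results on the set $\mathcal R$ of representing measures; see \cite[Sections 9.4 and 9.5]{Ru}.

\emph{The Glicksberg--K\"onig--Seever decomposition.} Every measure on $\T^d$ is the sum of a measure which is absolutely continuous with respect to some $\rho\in\mathcal R$ and a measure carried by an $F_\sigma$-set $X$ which is null for all elements of $\mathcal R$.

\emph{Forelli's lemma.} For such a set $X$ there are functions $\phi_k$ in the polydisc algebra such that $|\phi_k|\le1$, $\phi_k\to0$ pointwise on $X$, and $\phi_k\to1$ almost everywhere with respect to each element of $\mathcal R$.

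Apply these results to a closable measure $M'\ge M$. Approximate $1-\phi_k$ uniformly, within $1/k$, by $p_k\in\Pol(\Z_+^d)$. Since $\m\in\mathcal R$, we have $\|p_k\|_\m\to0$. By Lemma~\ref{dual}, $M'(X)=\lim\int_Xp_k\,dM'=0$. Thus $M\le M'\ll\rho$.

Conversely, let $M\ll\rho$ with $\rho\in\mathcal R$. For $J\subset\{1,\dots,d\}$, let $\sigma_J$ be the product of the marginal of $\rho$ in the variables $z_j$, $j\in J$, and of the Haar measure in the remaining variables. We show that
\[
M'=M+\sum_J\sigma_J
\]
is closable. Let $p_k\in\Pol(\Z_+^d)$, $\|p_k\|_\m\to0$ and $p_k\to f$ in $L^2(M')$. We prove by induction on the size of $J$ that $f=0$ $\sigma_J$-almost everywhere. This is clear for $\sigma_\emptyset=\m$.

Let $J\ne\emptyset$ and $\alpha\in\Z^d$. For a non-empty $I\subset J$, let $\Pi_Ip$ be the sum of those terms of $p\in\Pol(\Z_+^d)$ whose exponents satisfy $n_j\le\alpha_j$ for all $j\in I$. If $n_j>\alpha_j$ for all $j\in J$, then $\int z^{n-\alpha}d\sigma_J=0$, because the marginals of $\rho$ are representing. By inclusion and exclusion,
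\begin{equation}\label{eq:ie}
\int pz^{-\alpha}\,d\sigma_J=\sum_{\emptyset\ne I\subset J}(-1)^{|I|+1}\int(\Pi_Ip)z^{-\alpha}\,d\sigma_J .
\end{equation}
Write $p=\sum_{\beta\in\Z_+^I}z^\beta c_\beta$, where the polynomials $c_\beta$ depend only on the variables outside $I$. In these variables $\sigma_J$ and $\sigma_{J\setminus I}$ have the same marginal. Hence
\[
\|p\|^2_{\sigma_{J\setminus I}}=\sum_\beta\|z^\beta c_\beta\|^2_{\sigma_J}.
\]
The polynomial $\Pi_Ip$ involves only a fixed finite set of indices $\beta$. So $\|\Pi_Ip\|_{\sigma_J}\le C_\alpha\|p\|_{\sigma_{J\setminus I}}$.

For $p=p_k$ the right-hand side tends to zero by the induction hypothesis. Then \eqref{eq:ie} shows that $\int fz^{-\alpha}d\sigma_J=0$ for all $\alpha$, which completes the induction. For $J=\{1,\dots,d\}$ we have $\sigma_J=\rho$, so $f=0$ also $M$-almost everywhere. Thus $M'$ is closable.

\medskip
{\bf 4.3.}
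In Theorem~\ref{orthant}(ii), only the necessity of absolute continuity requires a proof. Suppose that $M(K)>0$ for a compact set $K$ with $\m(K)=0$.

Let $0<\varepsilon<1$, and let $\Delta\subset\T$ be an open arc of Haar measure $\varepsilon$. By Runge's theorem, there is a polynomial $\chi$ in one variable with $\chi(0)=0$ and $|\chi-1|<\varepsilon$ on $\T\setminus\Delta$. Choose a trigonometric polynomial $q$ on $\T^d$ such that
\[
\|q-\1_K\|_{M+\m}\le\varepsilon/\max_\T|\chi| ,
\]
where $\1_K$ is the indicator of $K$. Let $l\geq1$ be a bound for its degree in each variable. Averaging over $\omega\in\T$, we find $\omega$ such that the function $\zeta(z)=\omega(z_1\cdots z_d)^l$ satisfies $M(\zeta^{-1}(\Delta))\le\varepsilon M(\T^d)$.

Since $\chi(0)=0$, the polynomial $p=q\,\chi(\zeta)$ belongs to $\Pol(\Z_+^d)$. Moreover,
\[
\|p\|_\m\le\varepsilon,\qquad\|p-\1_K\chi(\zeta)\|_M\le\varepsilon .
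\]
Letting $\varepsilon\to0$, we get a sequence $p_k$ which tends to zero in $L^2(\m)$ and to $\1_K$ in $M$-measure. Passing to a subsequence, we may assume that $p_k\to\1_K$ $M$-almost everywhere.

The function $v=(1+\sup_k|p_k|^2)^{-1}$ is then positive $M$-almost everywhere. By dominated convergence, $p_k\to\1_K$ in $L^2(vM)$. So the measure $vM$ has the same null sets as $M$ but is not closable. This completes the proof of Theorem~\ref{orthant}.

\section{DISCUSSION}

{\bf 5.1.}
Our arguments also settle the case of convex regions. Let $\Lambda=\Z^d\cap\Omega\neq\emptyset$, where $\Omega\subset\mathbb R^d$ is closed and convex.

\begin{proposition}
All measures closable on $\Lambda$ are absolutely continuous if and only if $\Omega$ contains a half-space.
\end{proposition}

\begin{proof}
If $\Omega$ contains a half-space, then $\Lambda$ contains a translate of a semigroup $\{n:n\cdot\xi\ge0\}$, and Lemma~\ref{half} applies. Otherwise $\Omega$ lies in two half-spaces with distinct inner unit normals $\xi$ and $\eta$. Then $\Omega\cup(-\Omega)$ misses arbitrarily large balls centred at the points $s(\xi-\eta)$, $s\to+\infty$. So $\Lambda$ is not wide, and Lemma~\ref{riesz} applies.
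\end{proof}

{\bf 5.2.}
By Theorem~\ref{quarter} with $u=1$, every representing measure on $\T^2$ is closable on $\Z_+^2$. A singular example is the normalized arc length $\sigma$ on the diagonal $z_1=z_2$.

Neither condition of that theorem can be omitted. The product of a point mass in $z_1$ and the Haar measure in $z_2$ satisfies \eqref{eq:u} with $u=\bar z_2$, but has a singular marginal. The arc length on the circle $z_1z_2=1$ has absolutely continuous marginals, but the polynomials $k^{-1}\sum_{j=1}^k(z_1z_2)^j$ show that it is not closable.

One should not expect a criterion on $\Z_+^2$ as simple as Theorem~\ref{Y}. The least value of $\|p\|^2_\m$ among the $p\in\Pol(\Z_+^2)$ with $p(z,z)=\sum c_nz^n$ is the squared Bergman norm $\sum|c_n|^2/(n+1)$. So $w\sigma$ is not closable exactly when some sequence of polynomials tends to zero in the Bergman space and to a non-zero function in $L^2(\T;w\,d\m)$. This is the splitting problem of Khrushchev and of Kriete and MacCluer. Its solution involves the integrals of $\log w$ over Beurling--Carleson sets; see \cite{BM}.

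The measure $\sigma$ also bears on the vectorial version of Theorem~\ref{Y} stated in \cite[Subsection 3.3]{Ya1}. Its form is a closable block Toeplitz form in $\ell^2(\Z_+;\ell^2(\Z_+))$ whose entries are powers of the shift and of its adjoint. These all have norm $1$, so they are not the Fourier coefficients of a Bochner integrable function. Thus, with integrability understood in this sense, that version fails for infinite-dimensional coefficient spaces.

\medskip
{\bf 5.3.}
For non-semibounded forms, Theorem~\ref{main} refers to the definition \eqref{eq:clos}. There is another notion of closure, in which the form domain is given an additional Krein space structure; see, e.g., \cite{Fl}. We have not considered it here.

Two questions remain open. First, for $d\ge3$ Theorem~\ref{orthant} gives a necessary condition and a sufficient one, both optimal in terms of null sets, but we have no exact analogue of Theorem~\ref{quarter}. Second, we do not describe all sets $\Lambda$ on which closability is equivalent to absolute continuity. Theorem~\ref{sets} shows that being wide is necessary for this and, outside the class of semigroups, not sufficient.

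\end{document}
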